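\documentclass[12pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newcommand{\dd}{{\mathrm{d}}}
\newcommand{\de}{\partial}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\bbR}{{\mathbb{R}}}
\newcommand{\bbZ}{{\mathbb{Z}}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calJ}{\mathcal{J}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\frg}{\mathfrak{g}}
\newcommand{\frh}{\mathfrak{h}}
\newcommand{\frl}{\mathfrak{l}}
\newcommand{\frm}{\mathfrak{m}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\bomega}{\boldsymbol{\omega}}
\newcommand{\bvartheta}{\boldsymbol{\vartheta}}
\newcommand{\sfS}{{\mathsf{S}}}
\newcommand{\sfQ}{{\mathsf{Q}}}
\newcommand{\BV}[2]{\left({\,{#1}\,,\,{#2}\,}\right)}
\newcommand{\sBV}[2]{\pmb({\,{#1}\,\pmb,\,{#2}\,}\pmb)}
\DeclareMathOperator{\LL}{L}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
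\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\theoremstyle{definition}
\newtheorem{Exa}[Thm]{Example}

\begin{document}

\title[Covariant boundary conditions]{On covariant boundary conditions in the AKSZ construction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{81T45 (Primary) 53D17, 58A50, 81T70 (Secondary)}
\keywords{Batalin--Vilkovisky (BV) formalism, $QP$-manifolds, boundary conditions, weightings, Poisson sigma model}

\begin{abstract}
We determine all generally covariant ultralocal boundary conditions for which the Alexandrov--Kontsevich--Schwarz--Zaboronsky construction yields a solution of the classical master equation. They correspond to the $Q$-invariant weightings of the target for which the weight of the symplectic form is the dimension of the source. This replaces the sufficient conditions of Cattaneo and Felder by necessary and sufficient ones, and it requires no symplectic potential. We show that a signature is the only obstruction to the existence of a Lagrangian boundary condition through a given constant solution. For the Poisson sigma model, the covariant Lagrangian boundary conditions are the Lie subalgebroids contained in conormal bundles.
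\end{abstract}

\maketitle

\section{Introduction}
In this paper we classify the boundary conditions for the AKSZ construction \cite{AKSZ} that involve no derivatives of the fields and no background structure on the boundary.

The data of the construction are an oriented $s$-dimensional manifold $\Sigma$ and a symplectic supermanifold $(Y,\omega)$ with an odd self-commuting vector field $Q$ preserving $\omega$. A field is a map $\Pi T\Sigma\to Y$, so it turns each coordinate $y^a$ of $Y$ into an inhomogeneous differential form on $\Sigma$. For closed $\Sigma$ one obtains a solution of the Batalin--Vilkovisky (BV) master equation. Cattaneo and Felder \cite{CF} extended this result to manifolds with boundary. They assume that $\omega=\dd\vartheta$ and that $Q$ has a Hamiltonian vanishing on the zero locus of $\vartheta$. They then constrain the fields to this locus along a collar and perform a Hamiltonian reduction.

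Their theorem has since been generalized in two directions. The first keeps the description in terms of the target. The zero locus is replaced by any Lagrangian submanifold to which $Q$ is tangent (see \cite{CF2,IX}, and \cite{I} for gauged models), or by a Lagrangian morphism of derived stacks \cite{Ca,CHS}. The second direction works with the symplectic space of boundary fields \cite{CMR} (see also \cite{An} for corners), and takes a boundary condition to be an invariant Lagrangian submanifold of that space \cite{BY,R}. The work closest to ours is that of Pulmann, \v{S}evera and Valach \cite{PSV}. They consider ultralocal conditions associated to a $G$-structure on the boundary, give a criterion for their invariance, and construct examples. The first approach gives only sufficient conditions, and the second does not say which conditions pass the test. To our knowledge no classification for general targets has been given.

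We obtain one in the covariant case, for every target and every $s\ge2$. The answer is as follows. Give each coordinate $y^a$ a weight $w_a\in\{0,\dots,s\}$, and require that the pullback of the form $y^a$ to $\de\Sigma$ have no components of degree less than $w_a$. The intrinsic version of such an assignment is a weighting in the sense of Melrose and of Loizides and Meinrenken \cite{LM}. The master equation holds if $Q$ does not lower weights and every term of $\omega$ has weight at least $s$. Conversely, every covariant ultralocal boundary condition compatible with the BV structure, however nonlinear, takes this form in suitable local coordinates. Boundary conditions given by submanifolds of $Y$ are those in which only the weights $0$ and $s$ occur.

This is proved in Sect.~\ref{s-2}, see Theorem~\ref{thm-main}. Neither a symplectic potential nor a collar is needed. In Sect.~\ref{s-3} we study Lagrangian boundary conditions. We show that one passes through a given constant solution if and only if $s$ is even or a certain signature vanishes, see Theorem~\ref{thm-exist}. This covers targets with no $Q$-invariant Lagrangian submanifold at all. We also show that the intermediate weights give, in general, theories that are not even quasi-isomorphic to those defined by Lagrangian morphisms. In Sect.~\ref{s-4} we make the classification explicit for the Poisson sigma model, and locate the coisotropic and pre-Poisson branes in it.

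All our results are classical. We do not discuss the quantum master equation, nor boundary conditions given by differential equations.

\section{The AKSZ construction with boundary}\label{s-2}
Supermanifolds are real and finite-dimensional, and their points are those of the underlying manifold. Submanifolds are embedded. Dimensions and ranks may vary from one connected component to another. We use the sign conventions of \cite{CF}; in particular, $\LL_X=\dd\iota_X+\iota_X\dd$ for $X$ of either parity.

Throughout, $\Sigma$ is a compact oriented manifold of dimension $s\ge2$ with $\de\Sigma\neq\emptyset$, and $n:=s-1$. The target $Y$ has structure sheaf $\calO$, a symplectic form $\omega=\frac12\dd y^a\omega_{ab}\dd y^b$ of the same parity as $n$, and an odd vector field $Q$ with $[Q,Q]=0$ and $\LL_Q\omega=0$.

\subsection{The space of fields}
\subsubsection{The AKSZ data}
A {\sf field} is a morphism $\phi\colon\Pi T\Sigma\times P\to Y$, where $P$ is an arbitrary supermanifold of parameters. A tangent vector at $\phi$ is a section of $\phi^*TY$. We write $\calF=Y^{\Pi T\Sigma}$ for the space of fields. Functions and forms on $\calF$ can be pulled back to the parameter space of any field.

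We recall some facts from \cite[Sect.~2]{CF}. Let $\mu_*$ be integration over $\Pi T\Sigma$ and $\ev$ the evaluation map. Then $\bomega=\mu_*\ev^*\omega$ is a closed odd $2$-form on $\calF$. The de~Rham vector field $D=\theta^\nu\de/\de u^\nu$ of $\Pi T\Sigma$ and the vector field $Q$ induce commuting vector fields $\Hat D$ and $\Check Q$ on $\calF$, and $\sfQ=\Hat D+\Check Q$ is self-commuting. By Stokes' theorem,
\begin{equation}\label{stokes}
\LL_{\Check Q}\bomega=0,\qquad
\LL_{\Hat D}\bomega=\bomega^\de:=\mu^\de_*\ev_\de^*\omega,
\end{equation}
where on the right one restricts to $\Pi T\de\Sigma$ and integrates.

\subsubsection{The action}
For $t>0$, let $\kappa_t$ be the transformation of $\calF$ induced by $\theta\mapsto t\theta$. It multiplies the $k$-form components of a field by $t^k$. Its generator $\Hat E$ satisfies
\begin{equation}\label{scaling}
\LL_{\Hat E}\bomega=s\,\bomega,\qquad
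[\Hat E,\Hat D]=-\Hat D,\qquad [\Hat E,\Check Q]=0.
\end{equation}
On a graded symplectic manifold, Hamiltonians are found by contraction with the Euler vector field \cite{Ro}. We apply this device to $\Hat E$, which exists even if $Y$ is not graded, and define the even function
\begin{equation}\label{action}
\sfS=\frac1{s-1}\,\iota_{\Hat E}\iota_{\Hat D}\bomega
+\frac1s\,\iota_{\Hat E}\iota_{\Check Q}\bomega.
\end{equation}

\begin{Lem}\label{lem-action}
On $\calF$ one has
\[
\iota_\sfQ\bomega=\dd\sfS+\frac1{s-1}\,\iota_{\Hat E}\bomega^\de,
\qquad
\dd\,\iota_\sfQ\iota_\sfQ\bomega=-2\,\iota_\sfQ\bomega^\de.
\]
\end{Lem}
\begin{proof}
By \eqref{stokes} and \eqref{scaling},
\begin{align*}
(s-1)\,\iota_{\Hat D}\bomega&=\LL_{\Hat E}\iota_{\Hat D}\bomega
=\dd\iota_{\Hat E}\iota_{\Hat D}\bomega+\iota_{\Hat E}\bomega^\de,\\
s\,\iota_{\Check Q}\bomega&=\LL_{\Hat E}\iota_{\Check Q}\bomega
=\dd\iota_{\Hat E}\iota_{\Check Q}\bomega.
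\end{align*}
This gives the first identity. Since $[\sfQ,\sfQ]=0$, the operators $\LL_\sfQ$ and $\iota_\sfQ$ anticommute. So
$\dd\iota_\sfQ\iota_\sfQ\bomega=\LL_\sfQ\iota_\sfQ\bomega-\iota_\sfQ\LL_\sfQ\bomega=-2\iota_\sfQ\bomega^\de$.
\end{proof}

\subsection{Boundary conditions}
\subsubsection{Boundary values}
Let $V=\bbR^n$, let $R=\wedge^\bullet V^*$ be the Grassmann algebra on $\theta^1,\dots,\theta^n$, and let $\frm$ be its maximal ideal. Thus $\frm^s=0$, and we put $\frm^k=R$ for $k\le0$. The maps $\Pi V\to Y$ form a finite-dimensional supermanifold $J$. Coordinates $y^a$ on $Y$ give coordinates $y^a_I$ on $J$ by
\[
\ev^*y^a=\sum_{I\subset\{1,\dots,n\}}\theta^Iy^a_I.
\]
We call $|I|$ the {\sf degree} of $y^a_I$. For $f\in\calO$ we denote by $f^{(k)}$ the part of $\ev^*f$ of degree $k$ in $\theta$.

Setting $\theta=0$ gives a projection $\pi\colon J\to Y$, and we regard $Y$ as the submanifold of constant maps. The group $GL_+(n)$ acts on $J$, linearly in the coordinates $y^a_I$, and each $f^{(k)}$ is invariant under the simultaneous action on $\theta$ and on $J$. We again write $\kappa_t$ for the action of the scalars, so $\kappa_t^*y^a_I=t^{|I|}y^a_I$.

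Vector fields on $J$ are sections of $\ev^*TY$. So they form an $R$-module, and $\de/\de y^a_I=\pm\theta^I\de_a$. The coefficient of $\theta^1\dotsm\theta^n$ in $\omega(\xi,\zeta)$ defines an even symplectic form $\omega^J(\xi,\zeta)$ on $J$.

\subsubsection{Covariant boundary conditions}
The restriction of a field to $\Pi T\de\Sigma$ is a section of the bundle over $\de\Sigma$ with fiber $J$ that is associated to the oriented frame bundle. Following \cite{PSV}, we call a closed subbundle of it an {\sf ultralocal boundary condition}. It is {\sf Lagrangian} if its fibers are Lagrangian.

A {\sf covariant boundary condition} is the subbundle associated to a nonempty closed $GL_+(n)$-invariant submanifold $B\subset J$. If $\de\Sigma$ is connected, its orientation-preserving diffeomorphisms act transitively on oriented frames, so these are exactly the diffeomorphism-invariant ultralocal conditions.

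We denote by $\calF_B$ the space of fields with boundary values in $B$. Its tangent vectors are those whose boundary values are tangent to $B$. The space $\calF_B$ is invariant under $\kappa_t$. The form $\bomega$ is weakly nondegenerate on it, as one sees by pairing with vectors supported in the interior of $\Sigma$. So a function $F$ on $\calF_B$ has at most one Hamiltonian vector field $X_F$, and we then put $\sBV FG=X_F(G)$.

\subsubsection{Test fields}\label{ssec-test}
Let $z\in B$ be a constant map. Identify a neighborhood $U$ of $z$ in $Y$, and a neighborhood $B'$ of $z$ in $B\cap\pi^{-1}(U)$, with linear superspaces having origin $z$. Let $u$ be oriented local coordinates on $\de\Sigma$. Every compactly supported family of $B'$-valued functions of $u$ is then the boundary value of a field in $\calF_B$. In fact, we may extend it by $z$ to the rest of $\de\Sigma$, and then to $\Sigma$ by using a collar and multiplying the coordinates of $U$ by a cutoff function. When we use such {\sf test fields}, $\chi(u)$ denotes a bump function equal to $1$ near $u=0$, and $b$ a parameter ranging over $B'$.

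\subsection{Weightings}
We use the following super version of a definition in \cite{LM}. A {\sf weighting} $W$ along a nonempty closed submanifold $Z\subset Y$ is a chain of sheaves of ideals
\[
\calO=\calO_0\supset\calO_1\supset\dots\supset\calO_s,
\]
all equal to $\calO$ away from $Z$, where $\calO_1$ is the ideal of $Z$. We require that near each point of $Z$ there be coordinates $y^a$ and weights $w_a\in\{0,\dots,s\}$ such that $\calO_k$ is generated by the monomials of total weight at least $k$. These are called {\sf weighted coordinates}. We put $\calO_k=\calO$ for $k<0$.

At $z\in Z$ a weighting determines a flag $T_0\subset\dots\subset T_n\subset T_zY$, where $T_k$ is the annihilator of $\calO_{k+1}$. It is spanned by the $\de_a$ with $w_a\le k$. We say that $W$ is {\sf self-dual} if $T_k^\perp=T_{n-k}$ for all $k$ and $z$. We say that $\omega$ {\sf has weight} $s$ if
\[
\omega_{ab}\in\calO_{s-w_a-w_b}
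\]
in weighted coordinates. The next lemma shows that this does not depend on their choice.

To $W$ we associate the covariant boundary condition $B_W$ defined by the equations $f^{(j)}=0$ for $f\in\calO_k$, $j<k\le s$. In weighted coordinates they reduce to
\begin{equation}\label{BW}
y^a_I=0\quad\text{for }|I|<w_a.
\end{equation}

\begin{Lem}\label{lem-dict}
Let $W$ be a weighting.
\begin{enumerate}
\item For $k\le s$, a function $f$ lies in $\calO_k$ if and only if $f^{(j)}$ vanishes on $B_W$ for all $j<k$.
\item The lift to $J$ of a vector field $X$ on $Y$ is tangent to $B_W$ if and only if $X$ preserves all the $\calO_k$.
\item $B_W$ is isotropic if and only if $\omega$ has weight $s$.
\item If $B_W$ is isotropic, it is Lagrangian if and only if $W$ is self-dual.
\end{enumerate}
In \textup{(1)--(3)} it is enough that the condition on $B_W$ hold near the constant maps.
\end{Lem}
\begin{proof}
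(1) One implication is the definition of $B_W$. For the other it suffices to show that $f\in\calO_j$, $j\le n$, and $f^{(j)}|_{B_W}=0$ imply $f\in\calO_{j+1}$. By Taylor's formula, $f\equiv\sum c_pp$ modulo $\calO_{j+1}$. Here $p$ runs over the nonzero monomials of weight $j$ in the coordinates of positive weight, and the $c_p$ are functions of the coordinates of weight zero. On $B_W$, one obtains $f^{(j)}$ from $\sum c_pp$ by the substitution
\[
y^a\mapsto(y^a)^{(w_a)}=\sum_{|I|=w_a}\theta^Iy^a_I.
\]
The images of different monomials have different multidegrees in the groups of variables $(y^a_I)_I$. So we only have to see that the image of each $p=y^{a_1}\dotsm y^{a_r}$ is nonzero.

As $j\le n$, there are disjoint sets $I_i$ with $|I_i|=w_{a_i}$, and the product $\prod_i\theta^{I_i}y^{a_i}_{I_i}$ is nonzero. Each factor has the parity of $y^{a_i}$, and only even coordinates can be repeated in $p$. So this product occurs in the image of $p$ with a positive coefficient. Hence all $c_p$ vanish.

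(2) Tangency means that $(Xf)^{(j)}$ vanishes on $B_W$ for $f\in\calO_k$ and $j<k$. Now apply (1).

(3) The tangent bundle of $B_W$ is spanned by the $\theta^I\de_a$ with $|I|\ge w_a$. So $B_W$ is isotropic if and only if, on $B_W$, the top coefficient of $r\,\ev^*\omega_{ab}$ vanishes for all $r\in\frm^{w_a+w_b}$. This says that $\ev^*\omega_{ab}$ vanishes modulo $\frm^{s-w_a-w_b}$. Now apply (1).

(4) For an isotropic submanifold, being Lagrangian is a condition on the dimension. By \eqref{BW} it may be checked at the constant maps. There $T_zB_W=\bigoplus_k\wedge^kV^*\otimes T_k$, and its orthogonal is $\bigoplus_k\wedge^kV^*\otimes T_{n-k}^\perp$.
\end{proof}

\subsection{The classification}
Loizides and Meinrenken \cite{LM} characterize weightings among subbundles of higher tangent bundles. We now give a characterization among submanifolds of $J$, in terms of the de~Rham differential. We need a piece of classical invariant theory.

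\begin{Lem}\label{lem-inv}
Consider finitely many expressions $x^b=\sum_{|I|=w_b}\theta^Ix^b_I$ of definite parity, with $1\le w_b\le n$. Let $\gl(n)$ act on the supercommuting variables $x^b_I$ so that each $x^b$ is invariant. Then the algebra of invariants in $R\otimes\bbR[x^b_I]$ is generated by the $x^b$.
\end{Lem}
\begin{proof}
The algebra $R\otimes\bbR[x^b_I]$ is a direct sum of images, under multiplication, of modules
\[
\wedge^kV^*\otimes\wedge^{w_{b_1}}V\otimes\dots\otimes\wedge^{w_{b_r}}V,\qquad k\le n.
\]
These are completely reducible, so invariants lift to them. Invariance under the center forces $k=\sum w_{b_i}$. The module then embeds in $\wedge^kV^*\otimes V^{\otimes k}$, and $\wedge^kV$ occurs exactly once in $V^{\otimes k}$ by Schur--Weyl duality. So its invariants are the multiples of
$\sum\theta^{I_1}\dotsm\theta^{I_r}\otimes x^{b_1}_{I_1}\otimes\dots\otimes x^{b_r}_{I_r}$.
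This element is mapped to $\pm x^{b_1}\dotsm x^{b_r}$.
\end{proof}

\begin{Prop}\label{prop-normal}
Let $B$ be a covariant boundary condition. Then $\Hat D$ is tangent to $\calF_B$ if and only if $B=B_W$ for a weighting $W$. This weighting is unique.
\end{Prop}
\begin{proof}
Equations \eqref{BW} say that the boundary value of $y^a$ lies in $\Omega^{\ge w_a}(\de\Sigma)$, and the exterior derivative preserves this space. So $\Hat D$ is tangent to $\calF_{B_W}$. Uniqueness follows from Lemma~\ref{lem-dict}(1).

Conversely, assume that $\Hat D$ is tangent to $\calF_B$. For every point $c$ of $B$ we have $\kappa_tc\to\pi(c)$ as $t\to0$. Since $B$ is closed, it lies over the closed set of those points of $Y$ that belong to $B$ as constant maps. Fix such a point $z$. In the first three steps we work with germs at $z$.

{\em Step 1: the vector fields on $B$ form an $R$-module.} This step is taken from \cite[Sect.~8]{PSV}. In the notation of~\ref{ssec-test}, let $\xi$ be a constant vector field on $B'$ and $\epsilon$ a parameter of the same parity. Consider the test field with boundary value $\chi(u)(b+u^\nu\epsilon\xi)$. The boundary value of $\Hat D$ at $u=0$ is $\pm\epsilon\,\theta^\nu\xi(b)$. So $\theta^\nu\xi$ is tangent to $B$.

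{\em Step 2: adapted coordinates.} The $GL_+(n)$-modules $\wedge^kV^*$ are absolutely irreducible and pairwise nonisomorphic. Hence
\begin{equation}\label{TB}
T_zB=\bigoplus_{k=0}^n\wedge^kV^*\otimes T_k
\end{equation}
for certain $\bbZ_2$-graded subspaces $T_k\subset T_zY$. By Step~1, $T_0\subset\dots\subset T_n$. Choose coordinates $y^a$ centered at $z$ and weights $w_a\in\{0,\dots,s\}$ such that $T_k$ is spanned by the $\de_a$ with $w_a\le k$. We call such coordinates adapted.

We call the variable $y^a_I$ free if $|I|\ge w_a$, and bound otherwise. By \eqref{TB}, the free variables are coordinates on $B$. Each bound variable restricts on $B$ to a function $F^a_I$ of the free ones, which vanishes at $z$ together with its differential. By invariance under $\kappa_t$, the function $F^a_I$ is homogeneous of degree $|I|$. Being smooth, it is a polynomial in the free variables of positive degree, with coefficients depending on those of degree zero. In particular, it involves only variables of degree at most $|I|$.

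{\em Step 3: there are adapted coordinates in which all $F^a_I$ vanish.} Let $0\le k\le n$, and assume inductively that the $F^a_I$ with $|I|<k$ vanish. Let $y^a_K$ be a bound variable of degree $k$. We claim that $F^a_K$ depends only on the variables $y^c_L$ with $|L|=w_c$.

Indeed, let $|L|>w_c$ and write $L=I\sqcup\{\nu\}$, so that $y^c_I$ is free. Let $\xi$ be the corresponding coordinate vector field on $B$. By the inductive assumption, $\xi\equiv\pm\theta^I\de_c$ modulo $\frm^k$. Therefore
\[
\theta^\nu\xi\equiv\pm\theta^L\de_c\mod\frm^{k+1}.
\]
So $\theta^\nu\xi$ annihilates all variables of degree at most $k$, free or bound, except possibly $y^c_L$. By Step~1 it is tangent to $B$, and we may apply it to the relation $y^a_K=F^a_K$. This yields $\de F^a_K/\de y^c_L=0$, which proves the claim.

For each $a$ with $w_a>k$, the element $\sum_{|K|=k}\theta^KF^a_K$ is the restriction of $(y^a)^{(k)}$ to $B$, so it is $\gl(n)$-invariant. By the claim and Lemma~\ref{lem-inv},
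\begin{equation}\label{fa}
(y^a)^{(k)}=f^a\bigl((y^c)^{(w_c)}\bigr)\quad\text{on }B.
\end{equation}
Here $f^a(y)$ has the parity of $y^a$ and is a polynomial of weight exactly $k$ in the coordinates of positive weight, with coefficients depending on those of weight zero. It involves only the $y^c$ with $w_c\le k$. It vanishes at $z$ together with its differential, because the $F^a_K$ do.

If $w_c\le k$, the inductive assumption says that $\ev^*y^c$ starts in degree $w_c$ on $B$. So $\ev^*f^a$ starts in degree $k$ on $B$, and its first term is the right-hand side of \eqref{fa}. Now replace $y^a$ by $y^a-f^a$ for all $a$ with $w_a>k$, and keep the other coordinates. The new coordinates are adapted, and all their bound variables of degree at most $k$ vanish on $B$. This completes the induction.

{\em Step 4: globalization.} We have shown that $B$ is given by \eqref{BW} in a neighborhood of $z$ in $J$. Let $U$ be a neighborhood of $z$ in $Y$ contained in it. Every point of $\pi^{-1}(U)$ is carried into the former neighborhood by some $\kappa_t$. Both $B$ and the equations \eqref{BW} are invariant, so they agree on all of $\pi^{-1}(U)$. Thus $B$ comes from a weighting over $U$. By Lemma~\ref{lem-dict}(1) these local weightings agree on overlaps.
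\end{proof}

\subsection{The master equation}
We call a weighting {\sf admissible} if $Q$ preserves all the $\calO_k$ and $\omega$ has weight $s$. We can now prove our main result.

\begin{Thm}\label{thm-main}
For a covariant boundary condition $B$, the following are equivalent:
\begin{enumerate}
\item[(a)] $\sfQ$ is tangent to $\calF_B$, and $(\sfQ,\bomega)$ restricts to a $QP$-structure on it;
\item[(b)] $\sfQ$ is tangent to $\calF_B$ and Hamiltonian on it;
\item[(c)] $B=B_W$ for an admissible weighting $W$ of $Y$.
\end{enumerate}
In this case $W$ is unique, the action \eqref{action} is a Hamiltonian function of $\sfQ$ on $\calF_B$, and it satisfies the master equation $\sBV\sfS\sfS=0$. Moreover, $B$ is Lagrangian if and only if $W$ is self-dual.
\end{Thm}
\begin{proof}
Clearly (b) implies (a).

Assume (a). The transformations $\kappa_t$ preserve $\calF_B$. So by \eqref{scaling} all the vector fields $t\Hat D+\Check Q$, $t>0$, are tangent to it. Hence $\Hat D$ and $\Check Q$ are separately tangent, and $B=B_W$ for a unique weighting $W$ by Proposition~\ref{prop-normal}. Evaluating $\Check Q$ on the test fields with boundary value $\chi b$, we see that the lift of $Q$ is tangent to $B$ near the constant maps.

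Next, $\bomega^\de=\LL_\sfQ\bomega$ vanishes on $\calF_B$. Let $\xi$ and $\zeta$ be constant vector fields on $B'$, and let $\rho\ne0$ be a function supported where $\chi=1$. For the test field with boundary value $\chi b+\rho\,(\epsilon\xi+\epsilon'\zeta)$ we get, at $\epsilon=\epsilon'=0$,
\[
0=\bomega^\de(\de_\epsilon,\de_{\epsilon'})
=\pm\,\omega^J(\xi,\zeta)(b)\int\rho^2\,\dd^nu.
\]
So $B$ is isotropic near the constant maps. By Lemma~\ref{lem-dict}, $W$ is admissible.

Assume (c). By Proposition~\ref{prop-normal} and Lemma~\ref{lem-dict}, $\sfQ$ is tangent to $\calF_B$ and $B$ is isotropic. So $\bomega^\de$ vanishes on pairs of vectors tangent to $\calF_B$. Since $\Hat E$ and $\sfQ$ are such vectors, Lemma~\ref{lem-action} gives
\[
\iota_\sfQ\bomega=\dd\sfS,\qquad \dd\,\iota_\sfQ\iota_\sfQ\bomega=0
\qquad\text{on }\calF_B.
\]
The first identity proves (b). By the second, $\sBV\sfS\sfS=\iota_\sfQ\iota_\sfQ\bomega$ is a locally constant function on the parameter space of any field in $\calF_B$. As it is odd, it vanishes.

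The last statement is Lemma~\ref{lem-dict}(4).
\end{proof}

We call $B$ {\sf admissible} if it satisfies these conditions.

\subsection{Remarks}
\begin{Rem}[the theorem of Cattaneo and Felder]\label{rem-CF}
For every $Z$ we may take $\calO_1=\dots=\calO_s$ to be its ideal. The weights are then $0$ and $s$, and the boundary condition says that $\Pi T\de\Sigma$ is mapped to $Z$. It is admissible if and only if $Z$ is isotropic and $Q$ is tangent to $Z$. It is Lagrangian if and only if $Z$ is.

Suppose that $\omega=\dd\vartheta$, that $\iota_Q\omega=\dd S$, and that $Z$ is the zero locus of $\vartheta$. Then $\calF_B$ is the space called $\mathcal C$ in \cite{CF}, before it is regularized by a collar. On it $\iota_{\Hat D}\bomega=-\dd\iota_{\Hat D}\bvartheta$, where $\bvartheta=\mu_*\ev^*\vartheta$. So \eqref{action} reduces to the action $-\iota_{\Hat D}\bvartheta+\mu_*\ev^*S$ of \cite{CF}.

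If $Z$ is Lagrangian, their hypothesis $S|_Z=0$ implies that $Q$ is tangent to $Z$. Otherwise tangency has to be assumed. For instance, on $\Pi T^*\bbR^2$ take $S=p_1p_2$ and $\vartheta=-x^1\dd p_1+\frac12(p_2\dd x^2-x^2\dd p_2)$. Then $S$ vanishes on $Z=\{x^1=x^2=p_2=0\}$, but $Qx^2=\pm p_1$ does not.
\end{Rem}

\begin{Rem}[twisted supersymmetry]\label{rem-susy}
The supersymmetry of \cite{CF} acts on fields by contraction with vector fields $v$ on $\Sigma$, which we take tangent to $\de\Sigma$. For $0\le w\le s$, the space $\Omega^{\ge w}(\de\Sigma)$ is stable under all contractions only if $w=0$ or $w=s$. So an admissible Lagrangian $B$ is supersymmetric if and only if it comes from a Lagrangian submanifold to which $Q$ is tangent. This is a converse to the usual construction.
\end{Rem}

\begin{Rem}[ghost number]
Suppose that $Y$ is $\bbZ$-graded, with $\omega$ of degree $s-1$ and $Q$ of degree $1$. Then $\sfS$ has ghost number zero. The ghost number on $J$ is generated by the lift of the Euler vector field of $Y$ minus the generator of $\kappa_t$. By Lemma~\ref{lem-dict}(2), $B_W$ is a graded submanifold if and only if all the ideals $\calO_k$ are graded. So Theorem~\ref{thm-main} holds verbatim for graded boundary conditions and graded weightings.
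\end{Rem}

\section{Lagrangian boundary conditions}\label{s-3}
\subsection{Sources of even dimension}
Meinrenken \cite[Prop.~5.11]{M} observed that an isotropic submanifold of a symplectic manifold carries a canonical weighting for which $\omega$ has weight $2$. After a rescaling of the weights, it provides boundary conditions in every even dimension.

\begin{Prop}\label{prop-even}
Let $s=2m$. Let $Z\subset Y$ be a nonempty closed isotropic submanifold to which $Q$ is tangent, and let $\calI$ be its ideal. Put $\calJ=\{f\in\calI:\BV\calI f\subset\calI\}$, where the bracket is that of $\omega$. Then
\[
\calO_1=\dots=\calO_m=\calI,\qquad \calO_{m+1}=\dots=\calO_{2m}=\calJ
\]
is an admissible self-dual weighting. For $s=2$, every admissible self-dual weighting is of this form.
\end{Prop}
\begin{proof}
Along $Z$, the Hamiltonian vector fields of $\calI$ span the subbundle $TZ^\perp\supset TZ$. So $\calJ$ consists of the $f\in\calI$ whose differential annihilates $TZ^\perp$. Choose coordinates of weights $0$, $m$ and $2m$ such that those of positive weight generate $\calI$ and the $\de_a$ with $w_a\le m$ span $TZ^\perp$ along $Z$. Then $\calJ$ is generated by $\calI^2$ and the coordinates of weight $2m$, so we have a weighting. It is self-dual, because $T_k=T_zZ$ for $k<m$ and $T_k=T_zZ^\perp$ for $m\le k\le n$. It is preserved by $Q$, because $Q$ preserves $\calI$ and the bracket.

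If $w_a=0$ and $w_c\le m$, then $\omega_{ac}\in\calI$ by construction. It remains to see that $\omega_{ab}\in\calJ$ for $w_a=w_b=0$. For $w_c\le m$, the equation $\dd\omega=0$ gives
$\de_c\omega_{ab}=\pm\de_a\omega_{bc}\pm\de_b\omega_{ac}$.
This lies in $\calI$, since $\de_a$ and $\de_b$ are tangent to $Z$.

Now let $s=2$, and let $W$ be any admissible self-dual weighting along a submanifold $Z$. Then $Q$ is tangent to $Z$, and $\omega_{ac}\in\calI$ for $w_a=0$, $w_c\le1$. So $Z$ is isotropic, and the $\de_c$ with $w_c\le1$ span a subbundle of $TZ^\perp$. By self-duality they span all of it. Hence $\calO_2=\calJ$.
\end{proof}

\subsection{Existence}
Let $z$ be a zero of $Q$, so that the constant field $z$ is a classical solution. The linearization of $Q$ is an odd differential $q$ on $T:=T_zY$ with $\omega(qv,v')=\pm\omega(v,qv')$. If $s$ is odd, then $\omega$ is even and restricts to a nondegenerate symmetric form on $T_{\rm odd}$. We denote its signature by $\sigma(z)$.

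\begin{Thm}\label{thm-exist}
There is an admissible Lagrangian covariant boundary condition containing $z$ if and only if $s$ is even or $\sigma(z)=0$.

If $s$ is odd, $\sigma(z)\neq0$, and some component of $\de\Sigma$ has nonzero Euler characteristic, then no Lagrangian ultralocal boundary condition, covariant or not, contains the constant field $z$.
\end{Thm}
\begin{proof}
For even $s$, apply Proposition~\ref{prop-even} to $Z=\{z\}$. From now on let $s=2m+1$. A self-dual weighting has $T_m=T_m^\perp$, which forces $\sigma(z)=0$.

Conversely, assume $\sigma(z)=0$. Let $L\subset T$ be a maximal $\bbZ_2$-graded $q$-invariant isotropic subspace, and put $H=L^\perp/L$. The image of $q$ in $H$ is isotropic and invariant, so it vanishes by maximality. Again by maximality, $H$ has no nonzero homogeneous isotropic vector. So $H$ is purely odd and its form is definite. Its signature is $\sigma(z)=0$, whence $H=0$ and $L=L^\perp$.

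Choose coordinates centered at $z$ such that $L$ is spanned by some of the $\de_a$. Give these coordinates weight $m$ and the others weight $m+1$. This defines a self-dual weighting along $\{z\}$, and $\calO_1=\calO_m$ is the ideal $\calI$ of $z$. The form $\omega$ has weight $s$: the only condition is $\omega_{ab}\in\calI$ for $w_a=w_b=m$, and this says that $L$ is isotropic. All the $Qy^a$ lie in $\calI=\calO_m$. If $w_a=m+1$, the linear part of $Qy^a$ lies in $\calO_{m+1}$ because $qL\subset L$. The remainder lies in $\calI^2\subset\calO_{2m}\subset\calO_{m+1}$. So the weighting is admissible.

For the last statement, let $N$ be a component of $\de\Sigma$, with a Riemannian metric. Let $F$ be a real vector bundle on $N$ with a nondegenerate symmetric or skew form. This form, multiplied by $\mathrm i$ in the skew case, extends to a Hermitian form on $F\otimes\mathbb C$. Splitting into positive and negative subbundles gives a class $[F^+]-[F^-]\in K(N)$, which is additive under orthogonal sums. The class vanishes if $F$ has an isotropic subbundle of half rank, since its complexification is the graph of an isomorphism $F^+\to F^-$.

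Take for $F$ the part of $\wedge^\bullet T^*N\otimes T$ of parity $m+1$, with the form $\omega^J$. A Lagrangian ultralocal boundary condition containing $z$ has a vertical tangent bundle along the constant section. This provides an isotropic subbundle of half rank, so the class of $F$ vanishes.

On the other hand, $F$ is the orthogonal sum of $\wedge^mT^*N\otimes T_{\rm odd}$ and of the terms of form degree $k\ne m$. In the latter summand, the terms with $k>m$ form an isotropic subbundle of half rank. So the class of $F$ is $\pm\sigma(z)([\wedge_+]-[\wedge_-])$, where $\wedge_\pm$ are the eigenbundles of the Hodge star on complex $m$-forms. By the computation of the symbol of the signature operator \cite[Sect.~6]{AS}, the Chern character of $[\wedge_+]-[\wedge_-]$ is $\pm2^m$ times the Euler class of $N$. So either $\sigma(z)$ or the Euler characteristic of $N$ vanishes.
\end{proof}

Thus, when $\Sigma$ is a ball, allowing background structures on the boundary does not help in the existence problem. For abelian Chern--Simons theory, the role of the signature for diffeomorphism-invariant conditions was pointed out in \cite{KS}.

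\begin{Exa}
Let $s=3$ and $Y=\frg[1]$, with $\frg$ a metric Lie algebra; this is Chern--Simons theory. A graded covariant $B$ is invariant under the scalings of $\frg$, hence linear. So $B=\bigoplus_{k=0}^2\wedge^kV^*\otimes\frg_k[1]$, and $\Check Q$ is tangent to it if and only if $[\frg_i,\frg_j]\subset\frg_{i+j}$ for $i+j\le2$. By Theorem~\ref{thm-main} and the invariance of the metric, the admissible Lagrangian ones are
\[
\frg_0=\frh,\qquad\frg_1=\frl,\qquad\frg_2=\frh^\perp,
\]
where $\frl$ is a Lagrangian subspace and $\frh\subset\frl$ is a subalgebra with $[\frh,\frl]\subset\frl$. They are covariant analogues of the dressing coset conditions of \cite{PSV}. Lagrangian subalgebras are the case $\frh=\frl$.

Take $\frg=\mathfrak{su}(2)\oplus\bbR^3$, with a metric that is positive on the first summand and negative on the second. A Lagrangian subspace projects isomorphically onto both summands, so it is never a subalgebra. Nevertheless each of them gives a solution of the master equation, with $\frh=0$.
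\end{Exa}

\subsection{Edge modes}
Let $W$ be admissible and let $z\in Z$ be a zero of $Q$. The tangent space to $\calF_{B_W}$ at $z$ consists of the elements of $\Omega^\bullet(\Sigma)\otimes T$ whose pullback to the boundary lies in
\[
\calK=\bigoplus_{k=0}^n\Omega^k(\de\Sigma)\otimes T_k.
\]
It is a complex with differential $\dd+q$. We say that there are {\sf edge modes} at $z$ if its cohomology is infinite-dimensional.

\begin{Prop}\label{prop-edge}
There are no edge modes at $z$ if and only if the complexes $(T_k/T_{k-1},q)$ are acyclic for $1\le k\le n$.
\end{Prop}
\begin{proof}
The tangent complex surjects onto $\calK$. The kernel is $\Omega^\bullet(\Sigma,\de\Sigma)\otimes T$, which has finite-dimensional cohomology. So it is enough to consider $\calK$. It is filtered by the subcomplexes of forms with values in $T_k$. The successive quotients are $\Omega^\bullet(\de\Sigma)\otimes T_0$ and $\Omega^{\ge k}(\de\Sigma)\otimes T_k/T_{k-1}$ for $1\le k\le n$. By the K\"unneth formula, the condition is sufficient.

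Conversely, let $v\in T_k$ be homogeneous and represent a nonzero cohomology class of $T_k/T_{k-1}$, with $1\le k\le n$. Choose a linear form $\lambda$ on $T_k$ that vanishes on $T_{k-1}+qT_k$ and has $\lambda(v)=1$. Applying $\lambda$ to the $k$-form component gives a map $\calK\to\Omega^k(\de\Sigma)$ that kills coboundaries. For $\gamma\in\Omega^{k-1}(\de\Sigma)$, the element $(\dd+q)(\gamma\otimes v)$ lies in $\calK$, is a cocycle, and is mapped to $\dd\gamma$. The exact $k$-forms are an infinite-dimensional space, and hence so is the cohomology of $\calK$.
\end{proof}

\begin{Rem}[Lagrangian morphisms]
Consider the theory defined as in \cite{Ca} by a Lagrangian morphism to $Y$ whose domain has a finite-dimensional tangent complex $T'$. At a constant solution, its tangent complex is the homotopy fiber product of $\Omega^\bullet(\Sigma)\otimes T$ and $\Omega^\bullet(\de\Sigma)\otimes T'$ over $\Omega^\bullet(\de\Sigma)\otimes T$. This has finite-dimensional cohomology. So a theory with edge modes is not quasi-isomorphic to any theory of that kind. This is the case in the example above whenever $\frh\ne\frl$, since $q=0$ there.
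\end{Rem}

\section{The Poisson sigma model}\label{s-4}
Let $s=2$, let $(M,\alpha)$ be a Poisson manifold, and let $Y=T^*[1]M$ with $\omega=\dd p_i\,\dd x^i$. The vector field $Q$ has Hamiltonian $\frac12\alpha^{ij}p_ip_j$ and encodes the Lie algebroid $T^*M$, with anchor $\alpha^\sharp$. The classical fields are a map $X\colon\Sigma\to M$ and a $1$-form $\eta$ with values in $X^*T^*M$. The ghost $\beta$ is a section of $X^*T^*M$. We write $\eta_{\rm t}$ for the pullback of $\eta$ to $\de\Sigma$, and $N^*C$ for the conormal bundle of a submanifold $C\subset M$.

The submanifold $C$ is called {\sf pre-Poisson} if
\[
A_C:=N^*C\cap(\alpha^\sharp)^{-1}(TC)
\]
has locally constant rank. In this case $A_C$ is a Lie subalgebroid of $T^*M$ \cite{CZ}. It equals $N^*C$ exactly when $C$ is coisotropic.

\begin{Thm}\label{thm-psm}
The graded admissible Lagrangian covariant boundary conditions of the Poisson sigma model are in one-to-one correspondence with the pairs $(C,A)$, where $C\subset M$ is a nonempty closed submanifold and $A\subset N^*C$ is a Lie subalgebroid of $T^*M$ over $C$. On $\de\Sigma$ such a condition requires $X\in C$ and $\beta\in A$; for vanishing ghosts and antifields it reduces to $X\in C$, $\eta_{\rm t}\in N^*C$. Moreover:
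\begin{enumerate}
\item every nonempty closed submanifold $C$ occurs;
\item there are no edge modes at any point of $C$ if and only if $C$ is pre-Poisson and $A=A_C$;
\item the condition is supersymmetric if and only if $C$ is coisotropic and $A=N^*C$.
\end{enumerate}
\end{Thm}
\begin{proof}
By Theorem~\ref{thm-main} and Proposition~\ref{prop-even}, admissible Lagrangian conditions correspond to nonempty closed isotropic submanifolds $Z$ to which $Q$ is tangent. Since the bracket is homogeneous, the weighting is graded if and only if $Z$ is. This means $Z=A[1]$ for a subbundle $A\subset T^*M|_C$ over a closed submanifold $C$.

Up to sign, $p_i\dd x^i$ is the contraction of $\omega$ with the Euler vector field. So $Z$ is isotropic if and only if $p_i\dd x^i$ pulls back to zero on it, that is, if and only if $A\subset N^*C$. Tangency of $Q$ to $A[1]$ is the condition for $A$ to be a Lie subalgebroid \cite{V}. It holds for $A=0$, which proves (1).

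At $x\in C$ we have
\[
T_0=T_xC\oplus\Pi A_x,\qquad
T_1=T_0^\perp=A_x^\circ\oplus\Pi N^*_xC,
\]
where $A_x^\circ\subset T_xM$ is the annihilator of $A_x$. The $0$-form part of a boundary value lies in $Z$, and its $1$-form part lies in $TZ^\perp$. This gives the stated conditions on the fields.

The complex $T_1/T_0$ is the map $N_x^*C/A_x\to A_x^\circ/T_xC$ induced by $\pm\alpha^\sharp$. The two spaces have the same dimension. So the complex is acyclic if and only if the map is injective, which means $A_x=(A_C)_x$. Now (2) follows from Proposition~\ref{prop-edge}.

Finally, $Z$ is Lagrangian if and only if $A=N^*C$. This is a subalgebroid if and only if $C$ is coisotropic, so (3) follows from Remark~\ref{rem-susy}.
\end{proof}

The boundary condition of \cite{CF} is the pair $(M,0)$, apart from the conditions on normal components that fix representatives there. The branes of \cite{CF2} are those in (3).

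Pre-Poisson submanifolds were found as branes by Calvo and Falceto \cite{CaF}, through the Hamiltonian analysis of the model; see also \cite{C}. In \cite{CaF2} they require both $\beta$ and $\eta_{\rm t}$ to lie in $A_C$. This corresponds to the weighting of Remark~\ref{rem-CF} along $A_C[1]$, which is admissible but is Lagrangian only for coisotropic $C$. The weighting of Proposition~\ref{prop-even} along the same submanifold imposes fewer constraints and is always Lagrangian.

\begin{thebibliography}{99}
\bibitem{AKSZ} M.~Alexandrov, M.~Kontsevich, A.~Schwarz and O.~Zaboronsky, \emph{The geometry of the master equation and topological quantum field theory}, Int. J. Mod. Phys. A \textbf{12} (1997), 1405--1429.
\bibitem{An} C.~Anghel, \emph{AKSZ descent on manifolds with ordinary corners}, arXiv:2608.02928.
\bibitem{AS} M.~F.~Atiyah and I.~M.~Singer, \emph{The index of elliptic operators: III}, Ann. of Math. \textbf{87} (1968), 546--604.
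\bibitem{BY} D.~Butson and P.~Yoo, \emph{Degenerate classical field theories and boundary theories}, arXiv:1611.00311.
\bibitem{Ca} D.~Calaque, \emph{Lagrangian structures on mapping stacks and semi-classical TFTs}, Contemp. Math. \textbf{643} (2015), 1--23.
\bibitem{CHS} D.~Calaque, R.~Haugseng and C.~Scheimbauer, \emph{The AKSZ construction in derived algebraic geometry as an extended topological field theory}, arXiv:2108.02473.
\bibitem{CaF} I.~Calvo and F.~Falceto, \emph{Poisson reduction and branes in Poisson-sigma models}, Lett. Math. Phys. \textbf{70} (2004), 231--247.
\bibitem{CaF2} I.~Calvo and F.~Falceto, \emph{Star products and branes in Poisson-sigma models}, Commun. Math. Phys. \textbf{268} (2006), 607--620.
\bibitem{C} A.~S.~Cattaneo, \emph{Deformation quantization and reduction}, arXiv:math/0701378.
\bibitem{CF} A.~S.~Cattaneo and G.~Felder, \emph{On the AKSZ formulation of the Poisson sigma model}, Lett. Math. Phys. \textbf{56} (2001), 163--179.
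\bibitem{CF2} A.~S.~Cattaneo and G.~Felder, \emph{Coisotropic submanifolds in Poisson geometry and branes in the Poisson sigma model}, Lett. Math. Phys. \textbf{69} (2004), 157--175.
\bibitem{CMR} A.~S.~Cattaneo, P.~Mnev and N.~Reshetikhin, \emph{Classical BV theories on manifolds with boundary}, Commun. Math. Phys. \textbf{332} (2014), 535--603.
\bibitem{CZ} A.~S.~Cattaneo and M.~Zambon, \emph{Coisotropic embeddings in Poisson manifolds}, Trans. Amer. Math. Soc. \textbf{361} (2009), 3721--3746.
\bibitem{I} N.~Ikeda, \emph{Gauged AKSZ sigma models}, arXiv:2609.16043.
\bibitem{IX} N.~Ikeda and X.~Xu, \emph{Canonical functions and differential graded symplectic pairs in supergeometry and AKSZ sigma models with boundary}, arXiv:1301.4805.
\bibitem{KS} A.~Kapustin and N.~Saulina, \emph{Topological boundary conditions in abelian Chern--Simons theory}, arXiv:1008.0654.
\bibitem{LM} Y.~Loizides and E.~Meinrenken, \emph{Differential geometry of weightings}, arXiv:2010.01643.
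\bibitem{M} E.~Meinrenken, \emph{Euler-like vector fields, normal forms, and isotropic embeddings}, arXiv:2001.10518.
\bibitem{PSV} J.~Pulmann, P.~\v{S}evera and F.~Valach, \emph{A non-abelian duality for (higher) gauge theories}, arXiv:1909.06151.
\bibitem{R} E.~Rabinovich, \emph{Factorization algebras for classical bulk-boundary systems}, arXiv:2008.04953.
\bibitem{Ro} D.~Roytenberg, \emph{On the structure of graded symplectic supermanifolds and Courant algebroids}, arXiv:math/0203110.
\bibitem{V} A.~Yu.~Vaintrob, \emph{Lie algebroids and homological vector fields}, Russian Math. Surveys \textbf{52} (1997), 428--429.
\end{thebibliography}

\end{document}
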